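\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Bounding unit distances in small point sets by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using thousands of CPU hours, Alexeev, Mixon and Parshall determined the maximum number $u(n)$ of unit distances among $n\leq21$ points in the plane, listed the extremal graphs, and bounded $u(n)$ for $n\leq30$.
We prove part of their theorem by hand: $u(16)=41$, $u(29)\leq103$ and $u(30)\leq109$.
The last bound improves on their $110$.
We do not recover their results for $17\leq n\leq28$ or their list of extremal graphs.

Our main tool is a second-moment inequality that comes from applying the parallelogram law to every $4$-cycle.
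\end{abstract}

\section{Introduction}

Every finite set $P$ in the plane carries a graph in which two points are adjacent exactly when they are at distance $1$.
Write $u(n)$ for the largest number of edges this graph can have when $|P|=n$.
The problem of estimating $u(n)$ goes back to Erd\H{o}s~\cite{Erdos}.
Spencer, Szemer\'edi and Trotter~\cite{SST} proved that $u(n)=O(n^{4/3})$, and a recent preprint~\cite{OpenAI} announces a smaller exponent.
Erd\H{o}s's conjecture that $u(n)=n^{1+o(1)}$ was disproved in 2026; see~\cite{Alon,Sawin}.

Our subject is the range $n\leq30$.
Schade~\cite{Schade} found $u(n)$ for $n\leq14$ and all extremal graphs for $n\leq13$.
\'Agoston and P\'alv\"olgyi~\cite{AP} settled $n=15$ and tabulated bounds up to $n=30$.
Alexeev, Mixon and Parshall~\cite[Theorem~1]{AMP} then determined $u(n)$ and the extremal graphs for all $n\leq21$, and they lowered the upper bounds for $22\leq n\leq30$.
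Their proof enumerates by computer the dense graphs that avoid the $74$ forbidden subgraphs of Globus and Parshall~\cite{GP}, and then tests the survivors for embeddability.

One would like a simpler proof of that whole theorem, and \textbf{this paper falls short of giving one}.
We obtain the value at $n=16$ and the upper bounds at $n=29$ and $n=30$, the last with an improvement.
For $17\leq n\leq28$, our bounds are better than those in~\cite{AP} but worse than those in~\cite{AMP}, and we do not enumerate extremal graphs.

\begin{theorem}[Main Result]\
\label{thm.main}
\begin{itemize}
\item[(a)] $u(16)=41$.
\item[(b)] For $17\leq n\leq30$, we have $u(n)\leq B(n)$, where $B(n)$ appears below along with the earlier upper bounds:
\end{itemize}
\begin{center}
\small
\begin{tabular}{c|cccccccccccccc}
$n$&$17$&$18$&$19$&$20$&$21$&$22$&$23$&$24$&$25$&$26$&$27$&$28$&$29$&$30$\\\hline
$B(n)$&$46$&$51$&$56$&$60$&$65$&$69$&$74$&$79$&$83$&$88$&$93$&$98$&$\mathbf{103}$&$\mathbf{109}$\\\hline
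\cite{AP}&$47$&$52$&$57$&$63$&$68$&$72$&$77$&$82$&$87$&$92$&$97$&$102$&$108$&$113$\\
\cite{AMP}&$43$&$46$&$50$&$54$&$57$&$61$&$66$&$72$&$78$&$84$&$90$&$96$&$103$&$110$
\end{tabular}
\end{center}
\end{theorem}

The proof uses no computer search, no list of forbidden subgraphs, and no result of~\cite{AMP}.
It takes two statements from the earlier literature:
\begin{itemize}
\item[(K1)] $u(12)=27$ and $u(13)=30$, and in each case the extremal graph is unique up to isomorphism (Schade~\cite{Schade}; see also~\cite[Table~1]{AP}).
\item[(K2)] $u(15)=37$ (\'Agoston and P\'alv\"olgyi~\cite{AP}).
\end{itemize}

The idea is that a dense configuration must be spread out, while high degrees keep it from spreading far.
Section~\ref{sec.moments} proves the first half as a single inequality.
Section~\ref{sec.sums} shows that $16$ points with $42$ edges cannot contain the long pair that this inequality demands, which gives part~(a).
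Section~\ref{sec.remote} limits the long pairs in larger sets and gives part~(b).
Section~\ref{sec.discussion} describes what is left open.

Several ingredients are borrowed.
Counting common neighbors goes back to Erd\H{o}s~\cite{Erdos} and is refined in~\cite{AP}.
Induction by deleting a vertex of least degree is Schade's method, and the fact that $4$-cycles are rhombi is used throughout~\cite{GP,AMP}.
Section~\ref{sec.sums} splits the graph around one vertex as in the proof of (K2).
It is also close in spirit to Harborth's theorem~\cite{Harborth} that the smallest $5$-regular configuration has $18$ points, which Winkler~\cite{Winkler} reproved using convex hulls, incidence counts and vector sums.
(That theorem does not cover our case, since a graph with $16$ vertices and $42$ edges is not regular.)
We have not seen inequality~\eqref{eq.main} elsewhere.

\section{Counting with second moments}
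\label{sec.moments}

Throughout, $P\subseteq\mathbb{C}$ has $n$ points, $m$ edges and minimum degree $\delta$.
We write $N(v)$ for the set of neighbors of $v$, and $N[v]:=N(v)\cup\{v\}$.
Two elementary facts are used constantly.
\begin{itemize}
\item[(F1)] Distinct points $x,y$ have at most two common neighbors. If they have two, say $a$ and $b$, then the four points form a rhombus, so $x+y=a+b$ and $|x-y|^2+|a-b|^2=4$.
\item[(F2)] Two neighbors of $v$ are adjacent exactly when they subtend $60^\circ$ at $v$. Hence each component of the graph on $N(v)$ is a regular hexagon or a path on at most five vertices. In particular, there is no $K_4$.
\end{itemize}

Call a pair of distinct points \textit{remote} if they are not adjacent and have no common neighbor.
Every pair of length greater than $2$ is remote.
Let $r$ be the number of remote pairs, and put
\[
g(d):=\binom d2+\Big\lceil\frac d3\Big\rceil,
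\qquad
h(d):=2\binom d2+\Big\lceil\frac d3\Big\rceil,
\qquad
H:=\sum_{v\in P}h(\deg v).
\]

\begin{lemma}
\label{lem.moment}
We have
\begin{equation}
\label{eq.r}
2r\leq n(n-1)-\sum_{v\in P}g(\deg v).
\end{equation}
Moreover, if $\zeta\geq2$ and the squared lengths of the remote pairs sum to at most $\zeta r$, then
\begin{equation}
\label{eq.main}
4m\sqrt{(\zeta+2)n}+(\zeta-2)H\leq2(\zeta+2)m+2\zeta n(n-1).
\end{equation}
\end{lemma}

\begin{proof}
Let $c(x,y)\in\{0,1,2\}$ count the common neighbors of $x$ and $y$.
Sums over pairs will always run over unordered pairs of distinct points.
Counting paths with two edges gives
\[
K:=\sum_{\{x,y\}}\big(2-c(x,y)\big)=n(n-1)-\sum_v\binom{\deg v}{2}.
\]
Call a pair \textit{special} if it is an edge, or if it has length $2$ and its midpoint lies in $P$.
The special pairs contribute to $K$ the amount
\[
L=\sum_v\bigg(\frac12\sum_{a\in N(v)}\big(2-c(v,a)\big)+\#\{\text{antipodal pairs in }N(v)\}\bigg).
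\]
Here $c(v,a)$ is the degree of $a$ in the graph on $N(v)$.
A path component on $j$ vertices therefore adds at least $1+\max\{0,j-3\}\geq j/3$ to the term of $v$, and a hexagon adds $3$.
The term of $v$ is an integer, so $L\geq\sum_v\lceil(\deg v)/3\rceil$.
If $r_1$ is the number of non-special pairs with $c=1$, then $K=L+r_1+2r$, and \eqref{eq.r} follows.

Next, define
\[
X:=\sum_{c(x,y)=1}\big(2-|x-y|^2\big),
\qquad
Y:=\sum_{c(x,y)=0}\big(|x-y|^2-2\big).
\]
A special pair contributes no more to $X$ than to $L$, and a pair with $c=0$ is either remote or an edge.
Thus
\begin{equation}
\label{eq.XY}
X\leq L+2r_1=2K-L-4r\leq2n(n-1)-H-4r,
\qquad
Y\leq(\zeta-2)r.
\end{equation}
By (F1), the pairs with $c=2$ are matched up as the two diagonals of a rhombus, and so
\begin{equation}
\label{eq.cancel}
\sum_{c(x,y)=2}\big(|x-y|^2-2\big)=0.
\end{equation}

Place the centroid of $P$ at the origin and put $s(v):=\sum_{a\in N(v)}(v-a)$.
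For $a,b\in N(v)$, we have $2\langle v-a,v-b\rangle=2-|a-b|^2$.
Using this and \eqref{eq.cancel}, we obtain
\begin{align*}
\sum_v|s(v)|^2&=2m+\sum_{\{x,y\}}c(x,y)\big(2-|x-y|^2\big)=2m+X,\\
\sum_v\langle s(v),v\rangle&=\sum_{\text{edges }\{x,y\}}|x-y|^2=m,\\
n\sum_v|v|^2&=\sum_{\{x,y\}}|x-y|^2=n(n-1)-X+Y.
\end{align*}
With $\alpha:=4/(\zeta+2)\leq1$, it follows that
\[
0\leq\sum_v\big|s(v)-\sqrt{\alpha n}\,v\big|^2
=2m-2m\sqrt{\alpha n}+\alpha n(n-1)+(1-\alpha)X+\alpha Y.
\]
Now substitute \eqref{eq.XY}.
The terms in $r$ cancel because $4(1-\alpha)=\alpha(\zeta-2)$, and multiplying by $\zeta+2$ gives \eqref{eq.main}.
\end{proof}

\begin{example}
If there are no remote pairs, we may take $\zeta=2$, and \eqref{eq.main} reads $m\leq n(\sqrt n+1)/2$.
A generic Minkowski sum of two unit triangles has no remote pairs and attains equality, with $n=9$ and $m=18$.
\qed
\end{example}

The second differences of $\lceil d/3\rceil$ are at least $-1$, so $g$ and $h$ are convex on the nonnegative integers.
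At $d=5,6,7,8$, the values of $g$ are $12,17,24,31$ and those of $h$ are $22,32,45,59$.
Consequently, for every $d$,
\begin{equation}
\label{eq.lines}
g(d)\geq7d-25,
\qquad
h(d)\geq\max\{10d-28,\ 13d-46,\ 14d-53\}.
\end{equation}

\section{Counting with sums of neighbors}
\label{sec.sums}

We begin with the known constructions; see~\cite[Table~1]{AP}.
Put $\omega:=e^{i\pi/3}$, and consider the triangle $T:=\{0,1,\omega\}$ and the \textit{diamond} $D:=T\cup\{1+\omega\}$.
The two points of a diamond at distance $\sqrt3$ are its \textit{tips}.
Let $\beta:=e^{i\theta}$, where $\cos\theta=5/6$.
Since $\theta$ is not a multiple of $30^\circ$, the set $D+\beta D$ has $16$ points.
It spans the $40$ edges of the Cartesian product $D\,\square\,D$, as well as an edge from $1+\omega$ to $\beta(1+\omega)$.
Hence $u(16)\geq41$.

The subset $T+\beta D$ spans $27$ edges, and adjoining $1+\omega$ adds three more.
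By (K1), the extremal graph on $12$ vertices is therefore $T\,\square\,D$, and the one on $13$ vertices has a vertex of degree $3$.

For the rest of this section, suppose that $n=16$ and $m\geq42$.
By (K2), we have $m-37\leq\delta\leq m/8$, and so $m=42$ and $\delta=5$.

\begin{lemma}
\label{lem.triangle}
Every triangle of $P$ has a vertex of degree at least $6$.
\end{lemma}

\begin{proof}
Suppose $x,y,z$ form a triangle and all have degree $5$.
Deleting them leaves $13$ points with $30$ edges, among which some point $w$ has degree $3$.
Since $\delta=5$ and there is no $K_4$, the point $w$ is adjacent to exactly two of the deleted points, say $x$ and $y$.
Deleting $w$ as well leaves a copy of $T\,\square\,D$ in which $w$ and $z$ each have three neighbors.
Applying (F1) to the $4$-cycles of the product shows that this copy is a Minkowski sum $T'+D'$ of a unit triangle and a diamond.
We show that at most one outside point $p$ can have three neighbors in such a set.

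No two neighbors of $p$ can already have two common neighbors in $T'+D'$.
So any two of them, $t+d$ and $t'+d'$, satisfy one of the following: $d=d'$; or $t=t'$ and exactly one of $d,d'$ is a tip; or $t\neq t'$ and $d,d'$ are the two tips.
The three neighbors do not all have the same $d$, as there is no $K_4$.
The only remaining possibility is that they are
\[
t_1+e,\qquad t_2+e,\qquad t_3+e',
\]
where $T'=\{t_1,t_2,t_3\}$ and $e,e'$ are the tips in some order.
Then $p=t_1+t_2-t_3+e$ by (F1), and so $|(t_1+t_2-2t_3)-(e'-e)|=1$.

The six vectors $\pm(t_i+t_j-2t_k)$ with $\{i,j,k\}=\{1,2,3\}$ have length $\sqrt3$ and are spaced $60^\circ$ apart.
Two choices of $p$ would put two of them at distance $1$ from the same vector $e'-e$ of length $\sqrt3$.
These two would subtend the angle $2\theta$.
But $\cos2\theta=7/18$, so $2\theta$ is not a multiple of $60^\circ$.
\end{proof}

By \eqref{eq.lines}, we have $H\geq10\cdot84-28\cdot16=392$.
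If $P$ had diameter at most $2$, then \eqref{eq.main} with $\zeta=4$ would give $168\sqrt{96}\leq1640$, whereas the left side exceeds $1646$.
So we may assume that the diameter is attained by points $0$ and $q$ with $|q|>2$.

Put $A:=N(0)$, $d:=|A|$ and $R:=P\setminus N[0]$, and let $t$ be the number of edges inside $A$.
Call a point of $R$ a \textit{double} if it has two neighbors in $A$.
By (F1), the doubles are exactly the points of $R$ of the form $a+b$ with distinct $a,b\in A$, and each double determines its pair $\{a,b\}$.
Let $Q$ consist of the other points of $R$, and put $\varepsilon:=\sum_{a\in A}(\deg a-5)\geq0$.
There are $4d+\varepsilon-2t$ edges between $A$ and $R$, and none of them meets $q$.
Since $|R|=15-d$, we get
\begin{equation}
\label{eq.Q}
|Q|+1\leq\sum_{y\in R}\big(2-|N(y)\cap A|\big)=30-6d+2t-\varepsilon.
\end{equation}
Every $a\in A$ satisfies $|q-a|\leq|q|$, so $A$ lies in the open half-plane $\langle\,\cdot\,,q\rangle>0$.
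Its components are therefore paths on at most three vertices, and $t\leq2d/3$.
Now \eqref{eq.Q} forces $d\leq6$.

For $y\in R$, define a graph $\Gamma_y$ on $A$ by joining $a$ and $b$ when $a+b$ is a double adjacent to $y$.
If $ab$ and $ac$ are edges of $\Gamma_y$, then $a$ and $y$ are the common neighbors of $a+b$ and $a+c$, so $y=a+b+c$.
A component with four or more vertices would contain two connected triples that differ in just one point, and these cannot have the same sum.
Hence \textit{every component of $\Gamma_y$ has at most three vertices, and one with three vertices sums to $y$.}

Suppose $d=6$.
Then \eqref{eq.Q} gives $t=4$ and $Q=\{q\}$.
So $A$ consists of two three-vertex paths, and it sums to $2a+2b$, where $a$ and $b$ are their middle vertices.
Every neighbor of $q$ is a double, so $\Gamma_q$ has at least five edges and must have two components of size three.
Then $2q=2a+2b$, contradicting $|q|>2$.

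Thus $d=5$, and each $\Gamma_y$ has at most four edges.
In particular, $q$ has a neighbor in $Q$, so $2\leq|Q|\leq2t-1-\varepsilon$.
By Lemma~\ref{lem.triangle}, each edge inside $A$ has an endpoint of degree at least $6$.
This leaves two cases:
\begin{itemize}
\item[(i)] $t=2$, the two edges share a vertex, $\varepsilon=1$ and $|Q|=2$;
\item[(ii)] $t=3$, $\varepsilon\geq2$ and $|Q|\leq3$.
\end{itemize}
In both, $A$ consists of a path $a_1a_2a_3$ and two more points $b_1,b_2$, which are adjacent only in case~(ii).
The number of edges inside $R$ is
\begin{equation}
\label{eq.eR}
42-5-t-(20+\varepsilon-2t)=17+t-\varepsilon.
\end{equation}

We now list the possible edges between doubles.
Since $a_1+a_3=a_2\notin R$, every double is one of the six \textit{mixed} sums $a_i+b_j$ or one of
\[
U_1:=a_1+a_2,\qquad U_3:=a_2+a_3,\qquad W:=b_1+b_2.
\]
Doubles $a+b$ and $a+c$ are adjacent exactly when $b$ and $c$ are.
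Such edges join mixed sums.
There are at most four of them in case~(i), and in case~(ii) they lie in a $2\times3$ grid, which has seven edges.
If instead $a+b$ and $a'+b'$ are adjacent doubles with four distinct summands, then no edge joins $\{a,b\}$ to $\{a',b'\}$.
Indeed, an edge $aa'$ would create the rhombus $a,\,a+b,\,a'+b',\,a'$ and force $b=b'$.
So the only candidates of this second kind are $U_1W$, $U_3W$ and, in case~(i) alone, the two pairs $\{a_1+b_j,\,a_3+b_{3-j}\}$.

In case~(i), the doubles span at most $8$ edges, and at most $2\cdot4+1$ edges inside $R$ meet $Q$.
This makes $17$ in all, while \eqref{eq.eR} requires $18$.

In case~(ii), let $\Lambda$ and $\Lambda'$ be the triangular lattices generated by the $a_i$ and by the $b_j$, respectively.
They are different, since the half-plane containing $A$ has no unit vectors of $\Lambda$ besides $a_1,a_2,a_3$.
This has the following consequence:
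\begin{itemize}
\item[($*$)] If $\xi\in\Lambda$ has length $1$, $\sqrt3$ or $2$, and $\eta\in\Lambda'$ has length $1$ or $\sqrt3$, and they do not both have length $\sqrt3$, then $|\xi+\eta|\neq1$.
\end{itemize}
Otherwise, by the law of cosines, the angle between $\xi$ and $\eta$ would be $150^\circ$ when one length is $\sqrt3$, and $120^\circ$ or $180^\circ$ when neither is.
Each possibility gives $\Lambda=\Lambda'$.

Suppose $y\in Q$ and $\Gamma_y$ has components of sizes three and two.
Then $y$ is the sum of the first, and it is adjacent to the double $z$ given by the second.
Up to the symmetries $a_1\leftrightarrow a_3$ and $b_1\leftrightarrow b_2$, the point $z$ is $a_2+b_2$, $a_3+b_2$, $U_3$ or $W$.
The first choice makes $y=a_2+b_1$ a double.
The others make $y-z$ equal to $2a_1+(b_1-b_2)$, $W-2a_3$ or $2a_2-W$, contrary to~($*$).
Hence each $y\in Q$ is adjacent to at most three doubles, with equality only if the edges of $\Gamma_y$ form a triangle.

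It follows that $q$ has two neighbors in $Q$.
So $Q=\{q,y_1,y_2\}$, $\varepsilon=2$, there are seven doubles, and $R$ spans $18$ edges.
Equality holds in \eqref{eq.Q}, so each $y_k$ has a neighbor in $A$.
Subtracting the five points of $A$ from $a_1+a_2+b_1$, and then from $a_2+W$, gives
\begin{gather*}
a_2+b_1,\quad a_1+b_1,\quad 2a_1+b_1,\quad U_1,\quad U_1+(b_1-b_2);\\
a_3+W,\quad W,\quad a_1+W,\quad a_2+b_2,\quad a_2+b_1.
\end{gather*}
None of these is a unit vector, by ($*$) and $|U_1|=|W|=\sqrt3$.
Also, no triangle of $\Gamma_{y_k}$ contains both $a_1$ and $a_3$.
By symmetry, $y_k$ can therefore be adjacent to three doubles only if $W$ is a double and $y_k\in\{a_1+W,\,a_3+W\}$.
These last two points are not adjacent.
So at most $11$ edges inside $R$ meet $Q$, and at most $10$ do if $W$ is not a double.
In the latter event, $R$ would span at most $7+10$ edges.
Hence $W$ is a double, and the doubles span at least $7$ edges.

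Finally, $\varepsilon=2$ and Lemma~\ref{lem.triangle} force $\deg a_2=6$, so each $a_i$ has at least three neighbors in $R$.
The mixed sums account for at most six of these edges and $Q$ for at most two, so $U_1$ or $U_3$ is a double.
If just one of them is, then there are five mixed sums, and the doubles span at most $5+1$ edges.
If both are, then there are four mixed sums, and the doubles span at most $4+2$ edges.
Either way we have a contradiction, and Theorem~\ref{thm.main}(a) is proved.

\section{Counting with remote pairs}
\label{sec.remote}

To use Lemma~\ref{lem.moment} for larger $n$, we need an admissible value of $\zeta$.
We first show that high degrees leave few points remote from any given one.

\begin{lemma}
\label{lem.ball}
For each $x\in P$, the number of points within graph distance $2$ of $x$ (including $x$) is at least $19$ if $\delta\geq6$, and at least $22$ if $\delta\geq7$.
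\end{lemma}

\begin{proof}
Take $x=0$, and define $A$, $d$, $t$, $R$ and doubles as in Section~\ref{sec.sums}.
At least $d(\delta-1)-2t$ edges join $A$ to $R$, and each point of $R$ meets at most two of them.
So the number in question is at least $1+d(\delta+1)/2-t$.
Since $t\leq d$, this suffices unless $d=\delta=6$ and $t\geq4$.
In that case $t\in\{4,6\}$ by (F2), and we need $12$ points of $R$ with a neighbor in $A$.

If $t=6$, then $A$ is a regular hexagon and only adjacent points of $A$ can sum to a double.
There are at least $18$ edges from $A$ to $R$ and at most $6$ doubles, so these edges reach at least $12$ points.

If $t=4$, then $A$ consists of two paths and sends at least $22$ edges to $R$.
We are done unless every point they reach is a double, so assume this.
Let $a_1a_2a_3\cdots$ be a longest path in $A$.
Then $a_1$ has at least four neighbors in $R$, each of the form $a_1+b$ with $b\in A\setminus\{a_1,a_3\}$.
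So all four of these sums are doubles.
In particular, $-a_1\notin A$, and both paths have exactly three vertices.
The same argument now applies to all four ends of the paths, and it produces $4\cdot4-4=12$ doubles.
\end{proof}

\begin{lemma}
\label{lem.zeta}
Inequality \eqref{eq.main} holds with
\begin{itemize}
\item[(i)] $\zeta=10$, if $\delta\geq6$ and $n\leq29$, or if $\delta\geq7$ and $n=30$;
\item[(ii)] $\zeta=11$, if $\delta\geq5$ and $r\leq23$.
\end{itemize}
\end{lemma}

\begin{proof}
First, $P$ has diameter at most $4$.
In (i), this is because any two of the sets counted in Lemma~\ref{lem.ball} intersect.
In (ii), points $x,y$ with $|x-y|>4$ would give at least $36$ remote pairs between $N[x]$ and $N[y]$.

Fix $x\in P$.
Let $k$ be the number of points remote from $x$, and let $j$ be the number at distance greater than $3$ from $x$.
The squared lengths of the remote pairs containing $x$ sum to at most $9k+7j$.
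It suffices to show that $9k+7j\leq\zeta k$, since we may then sum over $x$.
This is clear if $j=0$.

If $|x-y|>3$, then every point of $N[y]$ is remote from $x$.
So $j\geq1$ implies $k\geq\delta+1$.
If $j\geq2$, take $y,y'$ to be the two points farthest from $x$.
Were they adjacent with two common neighbors $a,b$, the parallelogram law would give
\[
|a-x|^2+|b-x|^2=|y-x|^2+|y'-x|^2+1,
\]
contrary to their choice.
Hence $|N[y]\cap N[y']|\leq3$, and so $j\geq2$ implies $k\geq2\delta-1$.

In (i), Lemma~\ref{lem.ball} gives $k\leq10$.
Thus $j\leq1$ and $7j\leq k$, as required.
In (ii), each of the $j$ points is also remote from every neighbor of $x$, so $r\geq k+5j$.
If $j\geq3$, this gives $r\geq9+15=24$.
So a nonzero $j$ is either $1$, with $k\geq6$, or $2$, with $k\geq9$.
In both cases $7j\leq2k$.
\end{proof}

We now prove $u(n)\leq B(n)$ by induction, starting from $B(16):=41$.
Suppose $m\geq B(n)+1$.
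Deleting a vertex shows that $\delta\geq B(n)+1-B(n-1)$.
This lower bound is $5$ for $n\in\{20,22,25\}$, it is $7$ for $n=30$, and it is $6$ otherwise.

Assume first that $\delta\geq6$.
Then $n\geq19$ by Lemma~\ref{lem.ball}, and Lemma~\ref{lem.zeta}(i) applies.
By \eqref{eq.lines}, we have $H\geq26m-46n$ and $H\geq28m-53n$.
Inserting these in \eqref{eq.main} with $\zeta=10$ gives
\begin{equation}
\label{eq.six}
m\leq\frac{5n^2+87n}{46+\sqrt{12n}}
\qquad\text{and}\qquad
m\leq\frac{5n^2+101n}{50+\sqrt{12n}}.
\end{equation}
We use the second bound for $n=29$ and the first for every other $n$.

Assume instead that $\delta=5$, so that $n\in\{20,22,25\}$.
At $d=5$, we have $g(d)=(7d-25)+2$ and $h(d)=(13d-46)+3$.
Hence \eqref{eq.r} and \eqref{eq.lines} give
\[
2r\leq n(n-1)-14m+25n-2,
\]
which is at most $24$, $30$ and $47$ in the three cases.
So Lemma~\ref{lem.zeta}(ii) applies, and $H\geq26m-46n+3$ yields
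\begin{equation}
\label{eq.five}
m\leq\frac{22n^2+392n-27}{208+4\sqrt{13n}}.
\end{equation}

Table~\ref{table.values} evaluates these bounds.
Every entry is less than $B(n)+1$, a contradiction.
This establishes Theorem~\ref{thm.main}(b).

\begin{table}[ht]
\caption{\label{table.values}Upper bounds on $m$, rounded up to two decimal places.}
\begin{center}
\begin{tabular}{|r|r|rr||r|r|rr|}\hline
$n$&$B(n)+1$&\eqref{eq.six}&\eqref{eq.five}&$n$&$B(n)+1$&\eqref{eq.six}&\eqref{eq.five}\\\hline
19&57&56.60&&25&84&83.71&83.98\\
20&61&60.83&60.97&26&89&88.63&\\
21&66&65.17&&27&94&93.66&\\
22&70&69.63&69.82&28&99&98.81&\\
23&75&74.21&&29&104&103.92&\\
24&80&78.90&&30&110&109.43&\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Discussion}
\label{sec.discussion}

Together with the constructions in~\cite[Table~1]{AP}, our bounds give
\[
89\leq u(29)\leq103,\qquad 93\leq u(30)\leq109.
\]
As far as we know, the computation in~\cite{AMP} remains the only proof of the rest of that paper's theorem: the exact values for $17\leq n\leq21$, the upper bounds for $22\leq n\leq28$, and the lists of extremal graphs for $14\leq n\leq21$.

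The most wasteful step in our argument appears to be Lemma~\ref{lem.zeta}, which lets every remote pair have length $3$.
By contrast, the remote pairs in a generic Minkowski sum of three unit triangles have mean squared length $3$, so that $\zeta=3$ is admissible there.
Can a better estimate of $\zeta$ for dense configurations recover $u(28)\leq96$?

\end{document}
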